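# Position-insensitive robotic vector field alignment for spin-based quantum sensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-based quantum sensors need a bias field along an axis that is often unknown, in apparatus with little free space. A robot holding one magnet can supply this field, but its position error enters the field at first order. Here we show theoretically that this error can be removed without losing vector control. A ring of eight magnets on one side of the sample, driven by the minimum of three actuators, generates every field vector in a solid ellipsoid with zero gradient. At 10 mT, a 0.5 mm position error changes the field by at most 0.010 mT and 0.057°. For a single dipole of equal mass, the worst case is at least 0.18 mT and 0.52°. The ring attains the largest gradient-free axial field possible for its mass and access cone, and at least two thirds of the largest transverse field. We also prove a sharp guarantee that one finite magnet reaches all field directions from a single collision-free path. Finally, we find the exact number of spectra needed to orient a single NV centre: three without transverse strain and four with it.

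---

As quantum sensors move into cryostats, scanning microscopes and biological samples, their control fields must be delivered through whatever space remains. For the nitrogen-vacancy (NV) centre in diamond, a static field of several millitesla has to be aligned with the defect axis, because transverse components degrade readout and coherence [1].

Smith, Zhang and Balram showed that a robotic arm carrying a permanent magnet can do this [2]. They report 1° and 0.1 mT accuracy and map one octant of field directions. They orient a single NV centre from six optically detected magnetic resonance (ODMR) spectra, together with a Hall measurement at the sample position. They also hypothesise that collision-free poses can supply a full set of field vectors, and test a dipole-based procedure for finding such poses.

Here, we improve the coverage, the position tolerance and the measurement count of this method, and give a limit on further improvement of each. The central result is an end effector whose gradient at the sample vanishes for every field that it generates. The work is theoretical, and our numerical values are evaluations of the stated formulas.

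**Problem statement and requirements**

Neglecting hyperfine structure, the NV ground state has the Hamiltonian

$$H=DS_n^2+\Pi(S_\xi^2-S_\zeta^2)+\gamma\,\mathbf B\cdot\mathbf S. \tag{1}$$

The orthonormal vectors $\mathbf n,\boldsymbol\xi,\boldsymbol\zeta$ are the unknown defect and strain axes. As in Ref. [2], $D$ and $\Pi$ come from a zero-field spectrum, which is not counted below. The task is to find $\pm\mathbf n$ and apply a chosen field along it. We assume rigid magnetisation and non-magnetic surroundings. Any background field is taken to be known and is subtracted from the target.

Recent NV experiments align the field by translating permanent magnets [3–5], in one case with a positioner accurate to 300 nm [5]. This reduces the position error but retains the sensitivity to it. Homogeneous regions outside a magnet are well known in single-sided magnetic resonance [6], and Rehberg and Blümler have given analytic designs using rings of dipoles [7]. These are built for one field direction in the magnet frame. Counter-rotating Halbach arrays tune the amplitude, but their field is confined to a plane [8]. The closest full-vector systems come from microrobotics. Ryan and Diller control both field and gradient with eight independently rotated magnets [9], and Pittiglio *et al.* use two robotic arms [10].

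The axis of a single NV centre has been found with three-dimensionally controlled coil fields [11]. For nanodiamonds containing NV ensembles, four bias fields give the crystal orientation [12] and can also give an unknown local field [13]. The latter analysis neglects transverse strain.

We require four properties together. (1) **Coverage:** all field directions and a continuous range of amplitudes are available from one side of the sample. (2) **Tolerance:** position errors have no first-order effect. (3) **Economy:** few actuators and little magnet mass are used. (4) **Speed:** every NV orientation is identified from the fewest possible spectra.

## I. Results

Let $M$ be the sum of the magnitudes of the magnetic moments carried, and let $C=\mu_0M/4\pi$. For magnet volume $V$ and remanence $B_r$, this is $C=B_rV/4\pi$. Our examples use $B_r=1.3$ T and $V=28$ cm³, which is 70% of the payload in Ref. [2]. Then $C=2.90\times10^6$ mT mm³. Proofs are given in Methods.

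**Collision-free field vectors.** We begin with the existing hardware. For a point dipole, the orientation that produces a given field direction is known in closed form [2,14]. Close to a finite magnet this formula is only approximate, so it does not establish that every field can be reached. The following guarantee uses no dipole approximation.

**Theorem 1.** *Let a uniformly magnetised body be symmetric under inversion through its centre and lie within a distance $a$ of that centre. Suppose the centre can follow a path from distance $d\ge2a$ to distance $d'$ from the sensor, staying further than $a$ from it. Suppose that every orientation is reachable without collision along this path. Then every vector $\mathbf B$ with*

$$\frac{2C}{(d'-a)^3}<|\mathbf B|\le B_*=C\,\frac{d^2-2a^2}{(d^2+a^2)^{5/2}} \tag{2}$$

*is produced exactly by some pose on the path. For $d\ge3a$, no larger value of $B_*$ holds for all such bodies and paths.*

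This proves the hypothesis of Ref. [2] whenever the arm has one such path, and it includes the hollow cylinder used there. For $a=25$ mm and $d=65$ mm, all directions are available up to 5.2 mT.

**Accuracy limit of a single magnet.** Let $\delta$ bound the displacement of the sample from its intended position relative to the magnet. It includes robot error, registration error and sample motion.

**Proposition.** *Let a single dipole generate the field $\mathbf B$, and put $r_1=(2C/|\mathbf B|)^{1/3}$. For every pose further than $\delta$ from the sample, the worst-case amplitude and angle errors satisfy*

$$\Delta|\mathbf B|\ge\frac{3\delta}{r_1}|\mathbf B|,\qquad \Delta\theta\ge\frac{3\delta}{2r_1}. \tag{3}$$

*For a rigid magnet of any shape and magnetisation, the amplitudes that occur at points of zero gradient form a set of measure zero.*

At 10 mT, $r_1=83$ mm. Taking $\delta=0.25$ mm, half the robot step of Ref. [2], gives 0.09 mT, close to the amplitude accuracy reported there. Better pose selection cannot lower this limit, and a tenfold gain would need a thousand times the mass. The second statement shows that a gradient-free tool with continuously tunable amplitude must have internal motion.

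**A gradient-free vector field tool.** Take the working point as the origin, with $z$ pointing towards the tool. Place eight identical, uniformly magnetised spheres at

$$\mathbf y_j=r\left(\sqrt{\tfrac25}\cos\tfrac{j\pi}{4},\ \sqrt{\tfrac25}\sin\tfrac{j\pi}{4},\ \sqrt{\tfrac35}\right),\qquad j=0,\dots,7. \tag{4}$$

They form two interleaved squares on a cone of half-angle 39.2°. Each sphere turns about an axis through its centre parallel to $y$. One drive sets the four even moments along $(\sin\psi_1,0,\cos\psi_1)$, and a second sets the four odd moments along $(\sin\psi_2,0,\cos\psi_2)$. The robot wrist rolls the whole tool by $\chi$ about $z$. Using this otherwise idle joint was suggested in Ref. [2].

**Theorem 2.** *Put $B_0=2C/(5r^3)$. At the origin, the tool generates exactly the fields satisfying*

$$B_x^2+B_y^2+\tfrac14B_z^2\le B_0^2. \tag{5}$$

*If $(v,\vartheta,\varphi)$ are the spherical coordinates of $(-B_x,-B_y,B_z/2)/B_0$, suitable settings are*

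$$\chi=\varphi,\qquad \psi_{1,2}=\vartheta\pm\arccos v. \tag{6}$$

*For every setting, the whole gradient tensor vanishes at the origin. At any point outside the magnets with $|\mathbf x|\le qr$, where $q<1$,*

$$|\mathbf B(\mathbf x)-\mathbf B(0)|\le B_0\left[9q^2+\frac{50q^3}{(1-q)^3}\right]. \tag{7}$$

The cone angle is a zero of the Legendre polynomial $P_3$, the familiar condition for the stationary point of an axially magnetised ring. The design rests on the fact that four parallel moments at this angle cancel the entire gradient whichever way they point. Each square can therefore be turned freely. The angle between the two sets of moments fixes the amplitude, as in counter-rotating arrays [8].

The arm needs only one collision-free pose with room to roll. Three actuators are the minimum, since a smooth two-parameter family of fields has zero volume.

**Field accuracy.** For $B_0=10$ mT, we have $r=48.8$ mm. The spheres have radius 9.4 mm and neighbouring centres are 23.6 mm apart. Without housing, the ring is 81 mm across, has a 43 mm bore for optical access, and stays 28 mm from the sample plane.

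Real magnets will not cancel perfectly. Suppose each moment vector is wrong by at most a fraction $\epsilon_m$ of its magnitude, and each centre by at most $\epsilon_cr$. The right side of Eq. (7) then increases by at most

$$B_0\,q\,\frac{15\epsilon_m+60\epsilon_c}{(1-q-\epsilon_c)^5}. \tag{8}$$

**Table I.** Worst-case field change caused by position error at $|\mathbf B|=10$ mT, for equal magnet mass. Values are from Eqs. (3), (7) and (8), rounded to two figures.

| Source | $\delta=0.25$ mm | $\delta=0.5$ mm |
|---|---|---|
| Single dipole, any pose (lower bound) | 0.090 mT, 0.26° | 0.18 mT, 0.52° |
| Ideal ring, any direction (upper bound) | 0.0024 mT, 0.014° | 0.010 mT, 0.057° |
| Ring with $\epsilon_m=1\%$, $\epsilon_c=0.1\%$ (upper bound) | 0.014 mT, 0.078° | 0.033 mT, 0.19° |

At $\delta=0.25$ mm, the ideal ring reduces the amplitude error by a factor of about 37 and the angular error by about 18. These factors grow as $1/\delta$ on better positioners. With the stated imperfections combined in the worst way, the amplitude gain remains above five. Equation (7) is an absolute bound, so the guaranteed gain is smaller for weak fields. At $\delta=0.5$ mm, the ideal ring beats both limits in Eq. (3) from 2 to 10 mT.

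**Payload limit.** Cancelling the gradient costs field strength. We compare the ring with all sources that have the same access, including sources rebuilt for each target field. Spheres are counted as dipoles at their centres.

**Theorem 3.** *Consider any distribution of magnetic moment with total magnitude at most $M$ in the region*

$$\Omega=\left\{\mathbf y:\ |\mathbf y|\ge r,\ \ y_z\ge\sqrt{3/5}\,|\mathbf y|\right\}.$$

*If its gradient tensor vanishes at the origin, then its field there obeys*

$$|B_z|\le2B_0,\qquad \sqrt{B_x^2+B_y^2}\le\tfrac32B_0. \tag{9}$$

By Eq. (5), the ring is exactly optimal along its axis. No number of additional magnets or motors can raise the gradient-free amplitude available in all directions by more than 50%.

**Alignment of a single spin sensor.** In Ref. [2], the field along the trajectory was mapped by exchanging the diamond for a Hall sensor. With the ring, a bench calibration transfers to any sample within $\delta$ of the working point, with the errors of Table I. The field can also be pointed anywhere without further motion planning, so each direction can be chosen using the preceding spectra.

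Put $\kappa=\Pi/D$ and define

$$T=\mathbf n\mathbf n^{\mathsf T}+\kappa(\boldsymbol\xi\boldsymbol\xi^{\mathsf T}-\boldsymbol\zeta\boldsymbol\zeta^{\mathsf T}). \tag{10}$$

In a known nonzero field with direction $\mathbf b$, the two resonance frequencies carry exactly the information $\tau(\mathbf b)=\mathbf b^{\mathsf T}T\mathbf b$. We consider protocols that use these frequencies.

**Theorem 4.** *Allow each field to depend on the earlier results.*

*(i) For $\Pi=0$, three noiseless spectra determine $\pm\mathbf n$ for every orientation. Two cannot.*

*(ii) For $0<\Pi<D/3$, four noiseless spectra determine $T$, and hence $\pm\mathbf n$, for every orientation. Three cannot always determine even $\pm\mathbf n$.*

*(iii) Suppose each $\tau$ has error at most $\eta$, with $\kappa,\eta\le0.01$. Four spectra give the axis in closed form to within $1.6\kappa+5.5\eta$ radians for every orientation. Every three-spectrum protocol has worst-case error at least $\sqrt\eta$ when $\Pi=0$.*

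The protocol for (iii) has three steps.

1. Measure along $\mathbf e_1$ and $\mathbf e_2$. Since $\operatorname{tr}T=1$, this gives the diagonal of $T$.
2. Select the largest diagonal entry $T_{kk}$. For both $j\ne k$, measure along $(\mathbf e_k+\mathbf e_j)/\sqrt2$ and set $T_{jk}=\tau-(T_{jj}+T_{kk})/2$.
3. Apply the bias field along $(T_{1k},T_{2k},T_{3k})$.

The choice of column follows Shepperd's method for extracting a quaternion [15]. For the centre in Ref. [2], $\kappa=6.5\times10^{-4}$, so $\eta=10^{-3}$ guarantees an error below 0.4°. The axis is found in the frame of the parked tool, so a constant tilt of the tool about the sample cancels.

## II. Discussion

Full vector control and first-order immunity to position error can be obtained together from one side of a sample. The tool needs three actuators, compared with eight in Ref. [9], and its settings have a closed form. In exchange, it gives up the ability to apply chosen gradients, which a bias field does not need. The six spectra of Ref. [2] fall to three without strain, or to four with strain treated exactly, and both counts are optimal. Unlike Ref. [13], we do not also estimate an unknown local field.

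The construction extends to any order $N$ and to access along a single line. Place spheres on the $z$ axis at distinct distances $r_0,\dots,r_N$, with parallel or antiparallel moments of signed size

$$w_j\propto \frac{r_j^{N+3}}{\prod_{k\ne j}(r_j-r_k)}.$$

The degree-$l$ term in the expansion of Eq. (11) below is proportional to $\sum_jw_jr_j^{-l-1}$. This is the $N$th divided difference of $r^{N+2-l}$, which equals one for $l=2$ and zero for $3\le l\le N+2$. Two such strings of equal strength can replace the two squares, leaving an error $O(\delta^{N+1})$ at a greater cost in payload.

The tool has not been built, and Table I covers only position-induced error. Magnet imperfections also shift the field at the working point, and this shift must be calibrated. A drive error $\Delta\psi$ contributes up to $2B_0\Delta\psi$, so 0.01 mT requires drives accurate to about 0.03°. Changes in wrist orientation rotate the field directly. The drives add mass and must hold the torques between the spheres, which may require remote transmission or a larger arm. Measuring these contributions is the next step.

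## III. Methods

**Magnetic field modelling.** A uniformly magnetised sphere has exactly a dipole field outside it. Parallel moments along a unit vector $\mathbf m$, with weights $w_j$ and total strength $C$, generate

$$\mathbf B(\mathbf x)=C\,[\operatorname{Hess}U(\mathbf x)]\,\mathbf m,\qquad U(\mathbf x)=\sum_j\frac{w_j}{|\mathbf x-\mathbf y_j|}, \tag{11}$$

where $\sum_j|w_j|=1$. This is Poisson's relation. For a continuous body, the sum becomes a volume average.

We use Banach's theorem that a symmetric multilinear form on Euclidean space has the same norm as its associated homogeneous polynomial [16]. If $p$ is homogeneous of degree $l$ and $|p|\le A$ on the unit sphere, it gives

$$\|\operatorname{Hess}p(\mathbf x)\|\le l(l-1)A|\mathbf x|^{l-2}. \tag{12}$$

Since $|P_k|\le1$, it also shows that the $k$th derivative of $1/|\mathbf x|$ has norm $k!/|\mathbf x|^{k+1}$.

**Field coverage (Theorem 1).** Let $\mathbf x$, with $|\mathbf x|=d$, be the sensor position relative to the magnet centre, and put $K=\operatorname{Hess}U(\mathbf x)$. We first show that, in every orientation,

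$$-\mathbf v^{\mathsf T}K\mathbf v\ge k_*:=B_*/C\quad\text{for all unit }\mathbf v\perp\mathbf x. \tag{13}$$

The left side is the body average of

$$g(\mathbf y)=|\mathbf x-\mathbf y|^{-3}-3(\mathbf v\cdot\mathbf y)^2|\mathbf x-\mathbf y|^{-5}.$$

By inversion symmetry we may replace $g$ by its even part. This is harmonic, so it suffices to bound it on $|\mathbf y|=a$.

Let $t$ be the cosine of the angle between $\mathbf x$ and $\mathbf y$. Put $S=d^2+a^2$ and $u=|\mathbf x-\mathbf y|^2=S-2adt$. Using $(\mathbf v\cdot\mathbf y)^2\le a^2(1-t^2)$ gives

$$g\ge G(u)=\frac{3(d^2-a^2)^2u^{-5/2}-(2d^2+6a^2)u^{-3/2}+3u^{-1/2}}{4d^2}.$$

Inversion reverses the sign of $u-S$, and the Taylor series about $S$ converges because $2ad<S$. Put $\epsilon=a^2/S\le1/5$. For even $k$, the coefficient of $(u-S)^k$ is a positive multiple of

$$(2k+1)\left[(2k+3)(1-2\epsilon)^2-2-4\epsilon\right]+3.$$

This is at least 1.6 for $k=2$, and the bracket is positive for $k\ge4$. The even part is therefore at least $G(S)=k_*$, which proves Eq. (13).

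A symmetric traceless matrix obeying Eq. (13) has two eigenvalues at most $-k_*$, so its third is at least $2k_*$. It therefore satisfies $|K\mathbf m|\ge k_*$ for all unit $\mathbf m$. Such matrices form a convex set containing $K_0=k_*(3\mathbf x\mathbf x^{\mathsf T}/d^2-I)$.

Suppose a target satisfying Eq. (2), with $|\mathbf B|<B_*$, is never produced. At each point of the path, the generated field minus $\mathbf B$ defines a map $SO(3)\to\mathbb R^3\setminus\{0\}$. All these maps are homotopic.

At the far end, the generated field is at most $2C/(d'-a)^3<|\mathbf B|$, so the map is homotopic to a constant. At the near end, we can deform $K$ linearly to $K_0$ and then $\mathbf B$ to zero without meeting a zero. This leaves $R\mapsto CK_0R\mathbf m$, with $K_0$ invertible. On unit quaternions, $R\mapsto R\mathbf m$ is the Hopf map, which is not homotopic to a constant [17]. This is a contradiction. The case $|\mathbf B|=B_*$ follows by compactness.

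For sharpness, take a radial path and two equal small spheres at $\pm a'\mathbf m$, with $a'\to a$. Consider a sensor at distance $\rho\ge3a$ and at angle $\arccos t$ from $\mathbf m$. Put $h=a'/\rho$ and $W_\pm=(1+h^2\mp2ht)^{-5/2}$. The radial field is odd in $t$ and proportional to

$$t(1+h^2)(W_++W_-)-\tfrac12h(3+t^2)(W_+-W_-).$$

For $t>0$,

$$\frac{W_+-W_-}{W_++W_-}=\tanh\left(\tfrac52\operatorname{artanh}\frac{2ht}{1+h^2}\right)\le\frac{5ht}{1+h^2}.$$

Since $(1+h^2)^2>10h^2$ for $h\le1/3$, the radial field vanishes only at $t=0$. A field perpendicular to the path therefore has magnitude $C(\rho^2-2a'^2)/(\rho^2+a'^2)^{5/2}$. This decreases with $\rho$, and its value at $\rho=d$ tends to $B_*$. ∎

**Single-magnet limit (Proposition).** At distance $\rho$ and polar angle $\theta$, a dipole gives $|\mathbf B|=C\sqrt{1+3\cos^2\theta}/\rho^3$. Hence $\rho\le r_1$. Moving inwards by $\delta$ multiplies the amplitude by $(1-\delta/\rho)^{-3}\ge1+3\delta/r_1$.

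The field makes an angle $\theta+\arctan(\tfrac12\tan\theta)$ with the moment, on the continuous branch. The derivative of this angle is $1+2/(1+3\cos^2\theta)$, which lies between $3/2$ and $3$. A meridional arc of length $\delta$ therefore turns the field by at least $3\delta/(2r_1)$.

For a general rigid magnet, a point of zero gradient is a critical point of the smooth function $|\mathbf B|^2$. Its critical values have measure zero by Sard's theorem. ∎

**Field of the ring (Theorem 2).** Set $r=1$ and consider the square $\mathbf y=(\pm1,\pm1,\sqrt3)/\sqrt5$. The degree-$l$ term of $U$ is $U_l=\langle|\mathbf x|^lP_l(\hat{\mathbf x}\cdot\mathbf y)\rangle$, averaged over the four points. For $\mathbf x=(x,y,z)$,

$$\langle\mathbf x\cdot\mathbf y\rangle=\sqrt{\tfrac35}\,z,\qquad \langle(\mathbf x\cdot\mathbf y)^2\rangle=\frac{x^2+y^2+3z^2}{5},\qquad \langle(\mathbf x\cdot\mathbf y)^3\rangle=\tfrac35\sqrt{\tfrac35}\,z|\mathbf x|^2,$$

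$$\langle(\mathbf x\cdot\mathbf y)^4\rangle=\frac{x^4+y^4+6x^2y^2+18z^2(x^2+y^2)+9z^4}{25}.$$

These give $U_2=(2z^2-x^2-y^2)/5$ and $U_3=0$. Both are invariant under rotation about $z$, so they hold for the other square and for any roll. By Eq. (11), the gradient vanishes and

$$\mathbf B(0)=B_0\operatorname{diag}(-1,-1,2)\,\frac{\mathbf m_1+\mathbf m_2}{2},$$

where $\mathbf m_1$ and $\mathbf m_2$ are the moment directions of the two squares. Their mean lies in the unit ball. With the settings of Eq. (6), it has spherical coordinates $(v,\vartheta,\varphi)$. This proves Eqs. (5) and (6).

On the unit sphere, with $s^2=x^2+y^2$ and azimuth $\phi$,

$$U_4=-\tfrac3{10}+\tfrac32s^2-\left(\tfrac75-\tfrac7{40}\sin^22\phi\right)s^4.$$

The bracket lies between 1.225 and 1.4, so $-0.3\le U_4\le0.16$. All higher terms obey $|U_l|\le1$. Equation (12) now gives

$$|\mathbf B(\mathbf x)-\mathbf B(0)|\le\frac C{r^3}\Big[3.6q^2+\sum_{l\ge5}l(l-1)q^{l-2}\Big].$$

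Since $(k+5)(k+4)\le10(k+1)(k+2)$ for $k\ge0$, the sum is at most $20q^3/(1-q)^3$. Substituting $C/r^3=5B_0/2$ gives Eq. (7).

For Eq. (8), apply the derivative norms with $k=3$ and $k=4$. On $|\mathbf x|\le qr$, the difference between the imperfect and ideal fields has gradient at most

$$\frac{C\,(6\epsilon_m+24\epsilon_c)}{r^4(1-q-\epsilon_c)^5}.$$

Integrating from the origin to $\mathbf x$ gives the result. ∎

**Payload bound (Theorem 3).** Homogeneous magnet design can be posed as a linear programme [18]. We give explicit dual bounds for the present problem.

Set $r=1$ and $t_0=\sqrt{3/5}$. Give $\mathbf y$ spherical coordinates $(\rho,\theta,\phi)$, and write $t=\cos\theta$, $s=\sin\theta$ and $w=1/\rho$. For a moment distribution $d\boldsymbol\mu$,

$$B_i(0)=\frac{\mu_0}{4\pi}\int\nabla\partial_i\rho^{-1}\cdot d\boldsymbol\mu,\qquad \partial_zB_i(0)=-\frac{\mu_0}{4\pi}\int\nabla\partial_z\partial_i\rho^{-1}\cdot d\boldsymbol\mu.$$

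The second integral vanishes by assumption. Hence $|B_i(0)|\le C\sup_\Omega|\nabla\Psi|$ whenever $\Psi$ is $-\partial_i\rho^{-1}$ plus a multiple of $\partial_z\partial_i\rho^{-1}$. The function $|\nabla\Psi|^2$ is subharmonic and decays at infinity. We therefore need only check the cap $w=1$, $t_0\le t\le1$, and the cone $t=t_0$, $0<w\le1$.

For $B_z$, take $\Psi=t/\rho^2-t_0P_2(t)/\rho^3$. Then

$$|\nabla\Psi|^2=w^6\left[1+3t^2-12t_0wt^3+1.35w^2(5t^4-2t^2+1)\right].$$

On the cap, its $t$ derivative is $t(0.6-36t_0t+27t^2)$. The convex quadratic factor is negative at both $t_0$ and 1, so the maximum is at $t_0$.

On the cone, the function equals $w^6(2.8-4.32w+2.16w^2)$. Its derivative $w^5(16.8-30.24w+17.28w^2)$ is positive, because the discriminant is negative. The overall maximum is 0.64, so $|B_z|\le0.8C/r^3=2B_0$.

For $B_x$, take $\Psi=s\cos\phi\,(\rho^{-2}-0.9t\rho^{-3})$. Then

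$$|\nabla\Psi|^2=w^6\left[A\cos^2\phi+(1-0.9wt)^2\sin^2\phi\right],$$

$$A=4-3t^2-1.8wt(5-4t^2)+0.81w^2(1+5t^2-5t^4).$$

On the cap, $\partial_tA=-9+2.1t+21.6t^2-16.2t^3$. This is negative because its last two terms total less than 5.7.

On the cone, $\partial_w(w^6A)=w^5(13.2-32.76t_0w+14.256w^2)$, which is again positive by its discriminant. Thus $w^6A\le3.982-4.68t_0<0.36$ on the boundary.

The factor $w^3(1-0.9wt)$ is also largest on the boundary at $w=1$, $t=t_0$, where it is below 0.31. Hence $|B_x|\le0.6C/r^3=\tfrac32B_0$. Rotation about $z$ covers every transverse direction. ∎

**Spin sensor modelling.** We use the characteristic polynomial of Ref. [19] in tensor form. In the Cartesian spin basis,

$$H-\tfrac23D=D(\tfrac13I-T)+\gamma\mathbf B\cdot\mathbf S,\qquad (S_k)_{ij}=-i\varepsilon_{kij}.$$

With $\beta=\gamma|\mathbf B|$, its eigenvalues satisfy

$$\lambda^3-\left(\frac{D^2}3+\Pi^2+\beta^2\right)\lambda+\frac{2D^3}{27}-\frac{2D\Pi^2}3=D\beta^2\left(\tau-\frac13\right). \tag{14}$$

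Thus $\tau$ fixes the resonance frequencies $f_\pm$. Conversely, inserting the root $\lambda=(2f_+-f_-)/3$ gives $\tau$. As a leading-order guide for $\Pi\ll\beta\ll D$, errors $\Delta f$ in frequency and $\Delta B$ in the field vector give $\eta\approx2\Delta f/\beta+2\Delta B/|\mathbf B|$.

**Number of spectra (Theorem 4).**

*Part (i).* Measurements along $\mathbf e_1$ and $\mathbf e_2$ give all three $|n_i|$. Relabel the axes so that $|n_1|\le|n_2|\le|n_3|$, and choose $n_3>0$. Measure next along $(1,2,4)/\sqrt{21}$. Since $n_1+2n_2+4n_3>0$, we obtain

$$n_1+2n_2=\sqrt{21\tau}-4n_3.$$

If $n_2\ne0$, this quantity has the sign of $n_2$, which fixes $n_2$ and then $n_1$. If $n_2=0$, then $\mathbf n=\mathbf e_3$.

For a protocol with only two spectra, suppose the first result is $1/3$. This fixes the second direction $\mathbf b_2$. Choose a consistent axis outside a plane containing $\mathbf b_1$ and $\mathbf b_2$. Its mirror image in that plane is a different axis with the same data.

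*Part (ii), sufficiency.* Measure the diagonal of $T$ with two spectra, and select $k$ with $T_{kk}\ge1/3$. Use the third spectrum to measure one entry $T_{ik}$ with $i\ne k$. Let $j$ be the remaining index, and put $X=T_{jk}$ and $Y=T_{ij}$. The invariants $\operatorname{tr}T^2=1+2\kappa^2$ and $\det T=-\kappa^2$ fix

$$X^2+Y^2\qquad\text{and}\qquad T_{ii}X^2-2T_{ik}XY+T_{kk}Y^2.$$

These forms are proportional only if $T_{ik}=0$ and $T_{ii}=T_{kk}$. That would force the second eigenvalue $\kappa$ to be at least $1/3$. At most four candidate tensors therefore remain. A fourth direction separates them if it avoids the finitely many cones $\mathbf b^{\mathsf T}(T-T')\mathbf b=0$.

*Part (ii), necessity.* Suppose the first result is $1/3$, which fixes $\mathbf b_2$. We may assume $\mathbf b_2\ne\pm\mathbf b_1$, since repeating a direction gives no information.

The consistent tensors form a smooth torus $\Sigma$. Its coordinates are the azimuth $\phi$ of $\mathbf n$ about $\mathbf b_1$, and the angle $\omega$ (modulo $\pi$) between $\boldsymbol\xi$ and the projection of $\mathbf b_1$ on $\mathbf n^\perp$. Indeed, the first result is equivalent to

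$$(\mathbf n\cdot\mathbf b_1)^2=\frac{1/3-\kappa\cos2\omega}{1-\kappa\cos2\omega}\in(0,1).$$

The block of $T$ on $\mathbf b_1^\perp$ has trace $2/3$ and is not scalar, because $\kappa<1/3$. Hence $\tau(\mathbf b_2)$ has a nonzero second harmonic in $\phi$ and is not constant on $\Sigma$.

Suppose two distinct tensors in $\Sigma$ share both their axis and their value of $\tau(\mathbf b_2)$. Their difference is a nonzero traceless form on $\mathbf n^\perp$ that vanishes on the projections of $\mathbf b_1$ and $\mathbf b_2$. These projections must then be parallel or orthogonal. For each $\omega$ this allows at most four values of $\phi$. All such tensors thus lie in a semialgebraic set $E$ of dimension at most one, and only finitely many level sets of $\tau(\mathbf b_2)$ meet $E$ in an infinite set.

By Sard's theorem, we can take the second result to be an attained regular value whose level set meets $E$ finitely. This level set contains a circle, and the third direction $\mathbf b_3$ is now fixed. A continuous function on a circle is either constant or takes infinitely many values at least twice. So $\tau(\mathbf b_3)$ agrees at two points outside $E$. These tensors have different axes and the same three spectra.

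*Part (iii).* The errors in $T_{11},T_{22},T_{33}$ are at most $\eta,\eta,2\eta$. Those in $T_{12},T_{13},T_{23}$ are at most $2\eta,\tfrac32\eta,\tfrac32\eta$. Each column therefore has an error of length at most $3\eta$.

The selected index satisfies $n_k^2\ge\tfrac13-2\eta-\kappa$, so $|n_k|>0.55$. The exact column is

$$T\mathbf e_k=n_k\mathbf n+\kappa(\xi_k\boldsymbol\xi-\zeta_k\boldsymbol\zeta).$$

It has length at least $|n_k|$ and lies within an angle $\kappa\sqrt{1-n_k^2}/|n_k|\le1.6\kappa$ of the axis. Measurement error turns it by at most $\arcsin(3\eta/0.55)\le5.5\eta$.

For the lower bound, let $\Pi=0$ and suppose the first two results are zero. Every axis at angle $\sqrt\eta$ from a common normal of $\mathbf b_1$ and $\mathbf b_2$ is consistent with them. By the intermediate value theorem, $\tau(\mathbf b_3)$ agrees at two opposite points of this circle of axes. These axes are $2\sqrt\eta$ apart, so any estimate misses one of them by at least $\sqrt\eta$. ∎
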